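\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Pro}{Proposition}[subsection]
\newtheorem{Lem}[Pro]{Lemma}
\newtheorem{The}[Pro]{Theorem}
\newtheorem{Cor}[Pro]{Corollary}
\newtheorem*{The*}{Theorem}

\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\Zl}{\overline{\mathbb{Z}}_{\ell}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
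\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\title[The inertial decomposition in level zero]{A short proof of the inertial decomposition of level zero representations of $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lanard decomposed the level zero category of a $p$-adic group that splits over an unramified extension, with coefficients in $\Ql$ or $\Zl$, according to tame inertial Langlands parameters. We give a short proof of his theorem, including the description of the irreducible objects and all the statements on parabolic functors. The proof takes place in one apartment, apart from a convexity lemma. It uses neither the Meyer--Solleveld theorem, nor the geometric lemma, nor the Bonnaf\'e--Rouquier equivalence.

\medskip
\noindent\textsc{R\'esum\'e.}
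Nous donnons une preuve courte du th\'eor\`eme de Lanard qui d\'ecompose la cat\'egorie de niveau z\'ero selon les param\`etres inertiels mod\'er\'es, y compris la description des irr\'eductibles et les \'enonc\'es sur les foncteurs paraboliques. Elle repose sur un calcul dans un appartement et sur un lemme de convexit\'e.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $G$ is the group of rational points of a connected reductive group $\bG$ over a non-archimedean local field $k$ of residue characteristic $p$. We assume that $\bG$ splits over an unramified extension. The coefficient ring $\Lambda$ is $\Ql$ or $\Zl$, with $\ell\neq p$. A smooth $\Lambda G$-module has \emph{level zero} if it is spanned by vectors fixed by pro-$p$ radicals of parahoric subgroups. These modules form a full subcategory $\Rep^0_\Lambda(G)$ of the category $\Rep_\Lambda(G)$ of all smooth modules.

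\bigskip

Over $\Ql$, the blocks of $\Rep_\Lambda(G)$ are those of Bernstein. Over $\Zl$, the blocks for $GL_n$ were found by Helm \cite{Helm}, building on Vign\'eras \cite{Vig}, and Dat \cite{DatEq} recovered those of level zero from Deligne--Lusztig theory. Lanard \cite{Lan} extended Dat's construction to all groups $\bG$ as above. Our purpose is to give a short proof of his theorem.

Let $P_k\subset I_k\subset W_k$ be the wild inertia, inertia and Weil groups, and let $I_k^{(\ell)}$ be the kernel of $I_k\to\mathbb{Z}_\ell(1)$. Put $I_k^{\Lambda}=I_k$ for $\Lambda=\Ql$ and $I_k^\Lambda=I_k^{(\ell)}$ for $\Lambda=\Zl$. Consider the continuous homomorphisms $I_k^\Lambda/P_k\to\widehat{\bG}(\Ql)$, with discrete target, that extend to an admissible homomorphism from the Weil--Deligne group to ${}^L\bG$. No relevance condition is imposed. Their conjugacy classes form the set $\Phi_m(I_k^\Lambda,\bG)$. We write $\iota$ for the embedding of the $L$-group of a Levi subgroup, or of an unramified maximal torus, in ${}^L\bG$.

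\begin{The*}[Lanard]
There is a decomposition
\[
\Rep^0_\Lambda(G)=\prod_{\phi\in\Phi_m(I_k^\Lambda,\bG)}\Rep^\phi_\Lambda(G)
\]
with the following properties.
\begin{enumerate}
\item Change of coefficients. For $\phi\in\Phi_m(I_k^{(\ell)},\bG)$ we have
\[
\Rep^\phi_{\Zl}(G)\cap\Rep_{\Ql}(G)=\prod_{\phi'}\Rep^{\phi'}_{\Ql}(G),
\]
where $\phi'\in\Phi_m(I_k,\bG)$ runs over the extensions of $\phi$.

\item Irreducible objects. An irreducible smooth $\Ql$-representation $\pi$ lies in $\Rep^\phi_{\Ql}(G)$ if and only if there are an unramified maximal torus $\bT'$, a parameter $\phi_{\bT'}\in\Phi_m(I_k,\bT')$, and a vertex $x$ of the building of $G$ lying in the apartment of $\bT'$ over the maximal unramified extension, such that
\[
\iota\circ\phi_{\bT'}\sim\phi\qquad\text{and}\qquad
\big\langle\pi^{G_x^+},\cR_{\sT'}^{\sG_x}(\theta_{\bT'})\big\rangle\neq0 .
\]
Here $G_x^+$ and $\sG_x$ are the pro-$p$ radical and the reductive quotient of the parahoric subgroup at $x$, the torus $\sT'\subset\sG_x$ is the reduction of $\bT'$, the character $\theta_{\bT'}$ is attached to $\phi_{\bT'}$ by the Langlands correspondence for tori, and $\cR$ is Deligne--Lusztig induction.

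\item Parabolic functors. Let $\bP$ be a parabolic $k$-subgroup with Levi factor $\bM$, and let $i_P^G$ and $r_P^G$ be parabolic induction and restriction.
\begin{enumerate}
\item The functor $i_P^G$ sends $\Rep_\Lambda^{\phi_M}(M)$ into $\Rep_\Lambda^{\iota\circ\phi_M}(G)$.
\item The functor $r_P^G$ sends $\Rep_\Lambda^{\phi}(G)$ into $\prod_{\iota\circ\phi_M\sim\phi}\Rep_\Lambda^{\phi_M}(M)$.
\item If $\phi=\iota\circ\phi_M$ and the centralizer $C_{\widehat\bG}(\phi)$ is contained in $\iota(\widehat\bM)$, then $i_P^G:\Rep_\Lambda^{\phi_M}(M)\to\Rep_\Lambda^{\phi}(G)$ is an equivalence.
\end{enumerate}
\end{enumerate}
\end{The*}

The proof in \cite{Lan} builds a coherent system of idempotents on the whole building and applies a theorem of Meyer and Solleveld \cite{MS}, which rests on the acyclicity of a complex attached to the building. For (3) it also uses Dat's computation of the parahoric restrictions of Jacquet modules \cite{DatFin}, the geometric lemma, and the Morita equivalence of Bonnaf\'e and Rouquier \cite{BR}. Systems of idempotents on the building remain the method in later work with integral coefficients \cite{Lan2,DatLan}, including the analogue for wild inertia \cite{DF}. For split groups and complex coefficients, Bhattacharya and Chen \cite{BC} obtain a decomposition of this kind through the Bernstein centre, by proving that certain Euler--Poincar\'e sums stabilize, as in \cite{BKV}.

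\bigskip

We use none of these results. To a point $x$ of a fixed apartment and a suitable subset $\Omega$ of the dual torus we attach an idempotent $e_x(\Omega)$. The decomposition then follows from two facts, each proved in a few lines.
\begin{itemize}
\item If $\Omega$ and $\Omega'$ are disjoint, then $e_x(\Omega)e_y(\Omega')=0$. The reason is that $x$ and $y$ define the same parahoric subgroup of the Levi subgroup centralizing the vector $y-x$, and the product can be computed there.
\item In a level zero module, a vector whose average over every $G_x^+$ vanishes is zero. This comes from the strict convexity of balls in the building.
\end{itemize}
We allow sets $\Omega$ that are not invariant under the whole Weyl group, and so the first fact also drives the proof of (3c). Our inputs are the basic structure of parahoric subgroups, three properties of Deligne--Lusztig characters, and the Brou\'e--Michel integrality theorem. They are stated in \S\ref{sec:BT} and \S\ref{sec:DL}, and inputs of the same kind underlie \cite{Lan}.

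\bigskip

Several ideas have earlier sources. The idempotents attached to parameters are those of \cite{DatEq,Lan}, so the categories are the same as Lanard's, and the formal last step of (3c) is also his. The first fact is a version of the intertwining computation for level zero types of Morris \cite{Mor} and Moy--Prasad \cite{MP}; see \cite[\S7]{CDT} for the invariance of the Deligne--Lusztig parameter of such a type. The second fact is a known consequence of \cite{MS}. Bestvina and Savin \cite{BS} used geodesics towards a base point to prove the exactness of Schneider--Stuhler resolutions, and our proof of it is in their spirit, but needs no complex. Lemma~\ref{lem:finite}(i) is in \cite{DatEq}, part (ii) is an elementary counterpart of the theorem of \cite{BR} for split Levi subgroups, and Lemma~\ref{lem:inj} is an argument from the theory of covers \cite[\S7]{BK}. The separate results of \cite{Lan} on relevance and on the Langlands correspondence for classical groups are not reproved here.

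\bigskip

Section~\ref{sec:level} proves the second fact and Section~\ref{sec:idem} the first. Section~\ref{sec:param} deduces the decomposition, and Section~\ref{sec:prop} proves (1), (2) and (3). An appendix fixes the normalizations for tori.

\tableofcontents

\section*{Notations}

The residue field of $k$ is $\ff$, of order $q$. The maximal unramified extension of $k$ is $K$, and $\sigma$ is the arithmetic Frobenius. Bold letters denote $k$-groups and italic letters their groups of $k$-points. Sans serif letters denote $\ff$-groups, and also their groups of $\ff$-points.

Fix a maximal $k$-split torus $\bS$ and a maximal $k$-torus $\bT\supset\bS$ that splits over $K$ \cite[5.1.12]{BT2}. Let $Y=X_*(\bT)$, let $W$ be the absolute Weyl group, and let $N$ be the normalizer of $\bT$ in $G$. The groups $W$ and $\langle\sigma\rangle$ act on $Y$ and on $\widehat\bT=\Hom(Y,\Ql^\times)$, and $N$ acts through $W$.

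Let $D\subset\widehat\bT$ be the group of elements of finite order prime to $p$, and let $D_\Lambda\subset D$ consist of those whose order is invertible in $\Lambda$. We write $t\mapsto t_\Lambda$ for the projection $D\to D_\Lambda$. It is the identity for $\Ql$ and the prime-to-$\ell$ part for $\Zl$. A subset $\Omega\subset D$ is \emph{stable} if $\sigma\Omega=\{t^q: t\in\Omega\}$.

We compute in the algebra of compactly supported $\Lambda$-valued distributions on $G$, which acts on every smooth module. For a closed pro-$p$ subgroup $C$, the idempotent $e_C$ is the average over $C$.

\section{Level zero representations}
\label{sec:level}

After listing what we need from Bruhat--Tits theory, we show that averages over the groups $G_x^+$ detect the vectors of a level zero module.

\subsection{Parahoric subgroups}
\label{sec:BT}

Let $\cB$ be the extended building of $G$, and let $\cA$ be the apartment of $\bS$. A vertex is a point of a minimal facet. For $x\in\cB$ we write $G_x$ for the \emph{parahoric} subgroup, $G_x^+$ for its pro-$p$ radical, and $e_x^+=e_{G_x^+}$.

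A vector $\nu\in X_*(\bS)\otimes\mathbb{R}$ defines opposite parabolic $k$-subgroups $\bP=\bM\bU$ and $\bM\bU^-$. The roots of $\bT$ in $\bM$, $\bU$, $\bU^-$ are those that are respectively zero, positive, negative on $\nu$. The Weyl group $W_M$ of $\bM$ is the stabilizer of $\nu$ in $W$. We regard $\cA$ also as an apartment for $M$. For $x\in\cA$ we put $U_x=U\cap G_x$ and $U_x^-=U^-\cap G_x$.

The following facts are standard; see \cite[\S\S3,\,7]{BT1}, \cite[\S\S4.6,\,5.1,\,5.2]{BT2}, \cite[\S\S2,\,3]{Tits}, and \cite[\S2]{DeB} for (B6). From (B2) on, $x$ lies in $\cA$.

\begin{itemize}
\item[(B1)] The space $\cB$ is $\mathrm{CAT}(0)$, its closed balls are compact, and any two points lie in a $G$-translate of $\cA$. If $x$ is in the closure of the facet of $z$, then $G_x^+\subset G_z^+$. For given $x$, these points $z$ form a neighbourhood of $x$.

\item[(B2)] We have $G_x/G_x^+=\sG_x$, a connected reductive group. The reduction $\sT$ of $\bT$ is a maximal torus of $\sG_x$ with cocharacter lattice $Y$, and it lies in a Borel subgroup defined over $\ff$. The roots of $\sG_x$ are the gradients of the affine roots over $K$ that vanish at $x$, and its Weyl group is a subgroup $W_x\subset W$. An element $n\in N$ induces an isomorphism $\sG_x\to\sG_{nx}$ acting on $Y$ as $n$.

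\item[(B3)] We have $M_x\subset G_x$ and $G_x^+=(U\cap G_x^+)\,M_x^+\,(U^-\cap G_x^+)$, in any order. The images of $M_x$ and $U_x$ in $\sG_x$ are the Levi factor $\sM_x=M_x/M_x^+$ and the unipotent radical of the parabolic subgroup defined by $\nu$. The Weyl group of $\sM_x$ is $W_x\cap W_M$.

\item[(B4)] Let $y=x+s\nu$ with $s>0$. Then $M_y=M_x$, $\sM_y=\sM_x$ and $U_x\subset G_y^+$. For small $s$ we have $G_y^+=G_x^+U_x$. As $s\to\infty$, the groups $U^-\cap G_y^+$ shrink to $\{1\}$.

\item[(B5)] The pairs $(\bS,\bT)$ are all conjugate under $G$. The group $N$ maps onto the relative Weyl group, and $G=G_xNG_y=PNG_x$ for all $y\in\cA$.

\item[(B6)] Let $\bT'$ be an unramified maximal torus whose apartment over $K$ contains $x$. Then $\bT'=g\bT g^{-1}$ with $g$ in the parahoric subgroup of $\bG(K)$ at $x$, and the reduction of $\bT'$ is $\bar g\sT\bar g^{-1}$. Every maximal $\ff$-torus of $\sG_x$ is such a reduction.
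\end{itemize}

The Bruhat and Iwasawa decompositions in (B5) are usually stated with $N_G(\bS)$. To pass to $N$, let $Z_0$ be the parahoric subgroup of the centralizer of $\bS$, which lies in every $G_x$ with $x\in\cA$. Its reductive quotient is a torus, lifted by every choice of $\bT$. These choices are therefore $Z_0$-conjugate \cite[\S2.2]{DeB}, and $N_G(\bS)=NZ_0$.

\subsection{A vanishing lemma}

By (B1), a smooth module $V$ has level zero if and only if $V=\sum_{x\in\cB}e_x^+V$, and the sum may be restricted to vertices.

\begin{Lem}
\label{lem:vanish}
Let $V$ have level zero and let $v\in V$. If $e_x^+v=0$ for all $x\in\cB$, then $v=0$.
\end{Lem}

\begin{proof}
Let $x\neq y$ in $\cB$. Move both points into $\cA$ and apply (B4) with $\nu=y-x$. For $z$ in the open segment $(x,y)$ and close to $x$, we get
\begin{equation}
\label{eq:step}
e_x^+e_y^+=e_x^+e_{U_x}e_y^+=e_z^+e_y^+ .
\end{equation}

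Fix $o\in\cB$ and put $V_R=\sum_{d(o,x)\le R}e_x^+V$. By (B1) and the compactness of balls, $V_{R+\epsilon}=V_R$ for small $\epsilon>0$. So there is a least $R\ge0$ with $v\in V_R$. Write $v=\sum_x v_x$, a finite sum over distinct points of the ball of radius $R$, with $v_x\in e_x^+V$. The equation $e_x^+v=0$ reads
\[
v_x=-\sum_{y\neq x}e_x^+v_y .
\]
By \eqref{eq:step}, each term on the right lies in $e_z^+V$ for some $z\in(x,y)$, and $d(o,z)<R$ by the $\mathrm{CAT}(0)$ inequality. Hence $v\in\sum_{d(o,z)<R}e_z^+V$. By the minimality of $R$ this forces $R=0$, and then $v=0$.
\end{proof}

\begin{Cor}
\label{cor:sub}
Every subquotient of a level zero module has level zero.
\end{Cor}

\begin{proof}
This is clear for quotients. Let $Z\subset V$ be a submodule and put $Z'=\sum_x e_x^+Z$. The submodule $Z/Z'$ of the level zero module $V/Z'$ is killed by every $e_x^+$, so it is zero.
\end{proof}

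\section{Construction of idempotents}
\label{sec:idem}

We attach idempotents to subsets of $D_\Lambda$, first in a finite reductive group and then at each point of $\cA$.

\subsection{Deligne--Lusztig theory}
\label{sec:DL}

Let $\sH$ be a connected reductive $\ff$-group with maximal torus $\sT$ and Weyl group $W_\sH$. By a \emph{pair} we mean $(w,t)\in W_\sH\times D$ with $t^q=w\sigma t$. Let $\sT_w\subset\sH$ be a maximal torus of type $w$, so that Frobenius acts on its cocharacter lattice $Y$ by $w\sigma$. The pairs $(w,t)$ index the characters $\theta_t$ of $\sT_w$ (Appendix~\ref{app}), and we put $\cR^\sH_w(t)=\cR_{\sT_w}^\sH(\theta_t)$. We use the following results.

\begin{itemize}
\item[(D1)] The virtual character $\cR^\sH_w(t)$ is unchanged when $(w\sigma,t)$ is replaced by $(uw\sigma u^{-1},ut)$ with $u\in W_\sH$. If $\cR^\sH_w(t)$ and $\cR^\sH_{w'}(t')$ have a common constituent, then $t'\in W_\sH t$ \cite[\S5, 6.3]{DL}.

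\item[(D2)] The regular character of $\sH$ is $|W_\sH|^{-1}\sum_{(w,t)}\deg\cR^\sH_w(t)\cdot\cR^\sH_w(t)$ \cite[7.5]{DL}, \cite[12.18]{DM}.

\item[(D3)] Let $\sP=\sL\sU$ be a parabolic $\ff$-subgroup with $\sL\supset\sT$, and let $w\in W_\sL$. Then $\cR^\sH_w(t)=\Ind_\sP^\sH\cR^\sL_w(t)$, where characters of $\sL$ are inflated to $\sP$ \cite[8.2]{DL}.

\item[(D4)] The constituents of the $\cR^\sH_w(t)$ for which the prime-to-$\ell$ part of $t$ lies in a given $W_\sH$-orbit form a union of $\ell$-blocks \cite[2.2]{BM}, \cite[9.12]{CE}.
\end{itemize}

For a $W_\sH$-invariant subset $\Omega\subset D_\Lambda$, define
\[
\rho^\sH_\Omega=\frac1{|W_\sH|}\sum_{(w,t):\,t_\Lambda\in\Omega}\deg\cR^\sH_w(t)\cdot\cR^\sH_w(t),
\qquad
e^\sH(\Omega)=\frac1{|\sH|}\sum_{h\in\sH}\rho^\sH_\Omega(h^{-1})\,h .
\]
By (D1) and (D2), $\rho^\sH_\Omega$ is the part of the regular character supported on the constituents of the $\cR^\sH_w(t)$ with $t_\Lambda\in\Omega$. So $e^\sH(\Omega)$ is the central idempotent that selects these constituents. It lies in $\Lambda[\sH]$ by (D4). It is additive in $\Omega$, and
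\[
e^\sH(\Omega)\,e^\sH(\Omega')=e^\sH(\Omega\cap\Omega'),\qquad e^\sH(D_\Lambda)=1 .
\]
If $(w,t)$ is a pair, the orbit of $t_\Lambda$ is stable. Hence only stable orbits contribute to $e^\sH(\Omega)$.

\begin{Lem}
\label{lem:finite}
Let $\sP=\sL\sU$ be as in \textup{(D3)}, and let $e_\sU$ be the average over $\sU$.
\begin{enumerate}
\item[(i)] If $\Omega$ is $W_\sH$-invariant, then $e^\sH(\Omega)\,e_\sU=e_\sU\,e^\sL(\Omega)$.
\item[(ii)] If $\Omega$ is a stable $W_\sL$-invariant set and $w\Omega\cap\Omega=\emptyset$ for all $w\in W_\sH\smallsetminus W_\sL$, then
\[
e^\sH(W_\sH\Omega)=\sum_{h\in\sH/\sP}h\,e_\sU\,e^\sL(\Omega)\,h^{-1}.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
Both identities can be checked in $\Ql[\sH]$.

(i) The left ideal generated by $e_\sU e^\sL(\Omega)$ has character $\Ind_\sP^\sH\rho^\sL_\Omega$. By (D3) this is a combination of the $\cR^\sH_w(t)$ with $t_\Lambda\in\Omega$, so $e^\sH(\Omega)$ acts on this ideal as the identity. For the same reason it kills $e_\sU e^\sL(D_\Lambda\smallsetminus\Omega)$. Add the two relations.

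(ii) The set $W_\sH\Omega$ is a disjoint union of $[W_\sH:W_\sL]$ translates of $\Omega$. By (D1), they contribute equally to the sum defining $\rho^\sH_{W_\sH\Omega}$. If $(w,t)$ is a pair with $t_\Lambda\in\Omega$, then $t_\Lambda^q$ lies in $w\sigma\Omega\cap\sigma\Omega$. As $\sigma$ normalizes $W_\sL$, this forces $w\in W_\sL$. Now (D3) gives
\[
\rho^\sH_{W_\sH\Omega}=[\sH:\sP]\,\Ind_\sP^\sH\rho^\sL_\Omega .
\]
Substituting the formula for an induced character in the definition of $e^\sH(W_\sH\Omega)$ gives the result.
\end{proof}

\subsection{Idempotents on an apartment}

Let $x\in\cA$, and let $\Omega\subset D_\Lambda$ be $W_x$-invariant. We define $e_x(\Omega)$ to be $e^{\sG_x}(\Omega)$, viewed as a $G_x^+$-invariant distribution on $G_x$. It commutes with $G_x$, and $e_x(D_\Lambda)=e_x^+$. By (B2),
\begin{equation}
\label{eq:conj}
n\,e_x(\Omega)\,n^{-1}=e_{nx}(n\Omega)\qquad(n\in N).
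\end{equation}
For $\bP=\bM\bU$ as in \S\ref{sec:BT}, the same construction in $M$ gives a distribution $e_x^M(\Omega)$ on $M_x$. By (B3), Lemma~\ref{lem:finite}(i) becomes
\begin{equation}
\label{eq:HC}
e_x(\Omega)\,e_{U_x}=e_{U_x}\,e_x(\Omega)=e_x^M(\Omega)\,e_x^+\,e_{U_x},
\end{equation}
and the three factors on the right commute.

\begin{Pro}
\label{pro:orth}
Let $x,y\in\cA$, and let $\Omega,\Omega'\subset D_\Lambda$ be invariant under $W_x$ and $W_y$ respectively. If $n\in N$ and $\Omega\cap n\Omega'=\emptyset$, then
\[
e_x(\Omega)\,g\,e_y(\Omega')=0\qquad\text{for all }g\in G_xnG_y .
\]
\end{Pro}

\begin{proof}
The idempotents commute with $G_x$ and $G_y$ respectively, so by \eqref{eq:conj} we may assume $g=n=1$. Take $\nu=y-x$ in \S\ref{sec:BT}. By (B4) we have $M_x=M_y$, $U_x\subset G_y^+$ and $U_y^-\subset G_x^+$. Put
\[
c=e_x^M(\Omega),\qquad c'=e_y^M(\Omega')=e_x^M(\Omega').
\]
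Both commute with $e_x^+$ and $e_y^+$, and $cc'=0$. Apply \eqref{eq:HC} to $U$ at $x$ and to $U^-$ at $y$. Since $e_{U_x}e_y^+=e_y^+$ and $e_x^+e_{U_y^-}=e_x^+$, we obtain
\[
e_x(\Omega)\,e_y^+=c\,e_x^+e_y^+,\qquad e_x^+\,e_y(\Omega')=e_x^+e_y^+\,c' .
\]
Therefore $e_x(\Omega)e_y(\Omega')=c\,e_x^+e_y(\Omega')=c\,e_x^+e_y^+c'=0$.
\end{proof}

\section{Tame inertial parameters}
\label{sec:param}

We identify parameters with orbits in $D_\Lambda$. The decomposition then follows from Lemma~\ref{lem:vanish} and Proposition~\ref{pro:orth}.

\subsection{Orbits in the dual torus}
\label{sec:orbits}

Fix a topological generator $\tau$ of $I_k/P_k$, and let $\tau_\Lambda$ be its component in $I_k^\Lambda/P_k$. For a parameter $\phi$, let $\Omega_\phi$ be the set of elements of $\widehat\bT$ conjugate to $\phi(\tau_\Lambda)$.

\begin{Lem}
The map $\phi\mapsto\Omega_\phi$ is a bijection from $\Phi_m(I_k^\Lambda,\bG)$ onto the finite set of stable $W$-orbits in $D_\Lambda$.
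\end{Lem}

\begin{proof}
Evaluation at $\tau_\Lambda$ identifies the conjugacy classes of continuous homomorphisms $I_k^\Lambda/P_k\to\widehat\bG$ with the $W$-orbits in $D_\Lambda$. In $W_k/P_k$, a lift of $\sigma$ conjugates $\tau$ to $\tau^q$. Its image $\vartheta$ in the Galois part of ${}^L\bG$ acts on $\widehat\bT$ by an element of $W\sigma$. So the orbit of a homomorphism that extends is stable.

Conversely, if $Wt$ is stable, then $t^q=\dot w\,\vartheta(t)\,\dot w^{-1}$ for some $\dot w$ normalizing $\widehat\bT$. The assignment $\tau\mapsto t$, $\sigma\mapsto\dot w\vartheta$ defines an extension with trivial monodromy. Its image normalizes $\widehat\bT$, so it consists of semisimple elements and the extension is admissible. Finally, $t^{q^m}=t$, where $m$ is the order of the group of automorphisms of $Y$ generated by $W$ and $\sigma$. This gives finiteness.
\end{proof}

In these terms, restriction from $I_k$ to $I_k^{(\ell)}$ takes prime-to-$\ell$ parts. By the definition of $\iota$ (see \cite[\S3]{Bor}), we have $\Omega_{\iota\circ\phi_M}=W\Omega_{\phi_M}$ for a Levi subgroup $\bM\supset\bT$. Likewise, let $\bT'=g\bT g^{-1}$ be a $k$-torus with $g\in\bG(K)$, and let $w\in W$ be the class of $g^{-1}\sigma(g)$. Then $g$ identifies $\Phi_m(I_k,\bT')$ with $\{t\in D:t^q=w\sigma t\}$, and $\iota$ sends $t$ to $Wt$.

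\subsection{The decomposition}

For a smooth module $V$, put
\[
V^\phi=\sum_{g\in G,\ x\in\cA}g\,e_x(\Omega_\phi)V .
\]
Let $\Rep^\phi_\Lambda(G)$ be the full subcategory of modules with $V=V^\phi$. By (B5), it does not depend on $(\bS,\bT)$. Since $G=G_xNG_y$ and $\Omega_\phi$ is $W$-invariant, Proposition~\ref{pro:orth} gives
\begin{equation}
\label{eq:kill}
e_x(\Omega)V^\phi=0\qquad\text{if $\Omega$ is $W_x$-invariant and }\Omega\cap\Omega_\phi=\emptyset .
\end{equation}

\begin{The}
\label{the:dec}
We have $\Rep^0_\Lambda(G)=\prod_\phi\Rep^\phi_\Lambda(G)$, and each factor is closed under subquotients.
\end{The}

\begin{proof}
Let $V$ have level zero. As $e_x^+=\sum_\phi e_x(\Omega_\phi)$ for $x\in\cA$, we have $V=\sum_\phi V^\phi$. Suppose that $\sum_\phi v_\phi=0$ with $v_\phi\in V^\phi$, and let $g\in G$ and $x\in\cA$. By \eqref{eq:kill},
\[
e_x^+g\,v_\phi=e_x(\Omega_\phi)\,g\,v_\phi=e_x(\Omega_\phi)\,g\sum_\psi v_\psi=0 .
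\]
Thus $v_\phi$ is killed by $e_z^+$ for every $z\in\cB$, and $v_\phi=0$ by Lemma~\ref{lem:vanish}. So $V=\bigoplus_\phi V^\phi$.

The submodule $V^\phi$ is functorial in $V$. It lies in $\Rep^\phi_\Lambda(G)$, and $(V^\phi)^\psi=0$ for $\psi\neq\phi$ by \eqref{eq:kill}. This is the product decomposition. The last assertion follows from Corollary~\ref{cor:sub}.
\end{proof}

\section{Properties of \texorpdfstring{$\Rep^\phi_\Lambda(G)$}{the factors}}
\label{sec:prop}

We prove statements (1), (2) and (3) of the theorem in this order.

\subsection{Change of coefficients}

\begin{Pro}
Statement \textup{(1)} holds.
\end{Pro}

\begin{proof}
By definition, the idempotent $e_x(\Omega_\phi)$ formed over $\Zl$ is the sum of the idempotents $e_x(\Omega_{\phi'})$ formed over $\Ql$, where $\phi'$ runs over the extensions of $\phi$ to $I_k$. Hence $V^\phi=\sum_{\phi'}V^{\phi'}$ for every smooth $\Ql G$-module $V$, and Theorem~\ref{the:dec} applies.
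\end{proof}

\subsection{Irreducible objects}

\begin{The}
Statement \textup{(2)} holds.
\end{The}

\begin{proof}
If $e_x(\Omega_\phi)\pi\neq0$ for some $x\in\cA$, then $\pi=\pi^\phi$ by irreducibility. Conversely, if $\pi=\pi^\phi$, then $e_x^+\pi\ne0$ for some vertex $x\in\cA$, and $e_x^+\pi=e_x(\Omega_\phi)\pi$ by \eqref{eq:kill}.

As $\pi$ is admissible, $\pi^{G_x^+}$ is finite-dimensional, and
\[
\dim e_x(\Omega_\phi)\pi=\big\langle\pi^{G_x^+},\rho^{\sG_x}_{\Omega_\phi}\big\rangle .
\]
If this number is nonzero, then $\langle\pi^{G_x^+},\cR^{\sG_x}_w(t)\rangle\neq0$ for some pair $(w,t)$ with $t\in\Omega_\phi$. The converse holds because $e_x(\Omega_\phi)$ selects the constituents of these $\cR^{\sG_x}_w(t)$.

By (B6), \S\ref{sec:orbits} and Appendix~\ref{app}, these virtual characters are exactly the $\cR_{\sT'}^{\sG_x}(\theta_{\bT'})$ for which $x$ lies in the apartment of $\bT'$ and $\iota\circ\phi_{\bT'}\sim\phi$. This proves (2) with $x$ restricted to $\cA$. The restriction is harmless, since the condition in (2) is invariant under conjugation of $(x,\bT',\phi_{\bT'})$ by $G$.
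\end{proof}

\subsection{Parabolic induction and restriction}

Choose $\bS\subset\bT$ inside $\bM$, and choose $\lambda\in X_*(\bS)$ defining $\bP=\bM\bU$. A character that is trivial on compact subgroups does not affect the idempotents, so we may use unnormalized functors. Thus $rV=r_P^GV$ is the module of $U$-coinvariants, and $iE=i_P^GE$ consists of the smooth functions $f:G\to E$ with $f(mug)=mf(g)$. The functor $r$ is exact and left adjoint to $i$. The kernel of the projection $j:V\to rV$ is the union of the kernels of the $e_C$, for $C$ compact open in $U$. From \eqref{eq:HC} we get
\begin{equation}
\label{eq:jac}
j\big(e_x(\Omega)v\big)=e_x^M(\Omega)\,j(e_x^+v)\qquad(x\in\cA,\ v\in V).
\end{equation}

\begin{The}
Statements \textup{(3a)} and \textup{(3b)} hold.
\end{The}

\begin{proof}
(3b) Let $V=V^\phi$. By \eqref{eq:conj} and $G=PNG_x$, the spaces $e_x(\Omega_\phi)V$ with $x\in\cA$ generate $V$ over $P$. By \eqref{eq:jac}, the spaces $e_x^M(\Omega_\phi)\,rV$ then generate $rV$ over $M$. The stable $W_M$-orbits in $\Omega_\phi$ are the $\Omega_{\phi_M}$ with $\iota\circ\phi_M\sim\phi$. So $rV$ is the sum of the corresponding $(rV)^{\phi_M}$.

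(3a) Let $E\in\Rep_\Lambda^{\phi_M}(M)$. We first check that $iE$ has level zero. The translates of the open cell cover $P\backslash G$, so $iE$ is generated by the functions supported in $PU^-$. These form the space $C_c^\infty(U^-)\otimes E$. Let $x\in\cA$, $a\in E^{M_x^+}$ and $y=x+s\lambda$. By (B3) and (B4), the function $1_{U^-\cap G_y^+}\otimes a$ has support in $PG_y^+$ and is fixed by $G_y^+$. Letting $s\to\infty$, we see that the $U^-$-translates of such functions span $C_c^\infty(U^-)\otimes E^{M_x^+}$. As $E$ has level zero, translating by $M$ and varying $x$ gives all of $C_c^\infty(U^-)\otimes E$.

Hence $iE=\bigoplus_\psi(iE)^\psi$. If $\psi\neq\iota\circ\phi_M$, then by (3b)
\[
\Hom_G\big((iE)^\psi,iE\big)=\Hom_M\big(r((iE)^\psi),E\big)=0 ,
\]
so $(iE)^\psi=0$.
\end{proof}

\subsection{The equivalence of categories}

Assume now that $\phi=\iota\circ\phi_M$ and $C_{\widehat\bG}(\phi)\subset\iota(\widehat\bM)$. Write $\Omega_M=\Omega_{\phi_M}$. The hypothesis implies that the stabilizer in $W$ of any $t\in\Omega_M$ lies in $W_M$. Since $\Omega_M$ is a single $W_M$-orbit,
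\begin{equation}
\label{eq:reg}
w\Omega_M\cap\Omega_M=\emptyset\qquad\text{for }w\in W\smallsetminus W_M .
\end{equation}
In particular $n\Omega_M\cap\Omega_M=\emptyset$ for $n\in N\smallsetminus M$.

Call $x\in\cA$ \emph{generic} if $\sG_x=\sM_x$. By (B2), the non-generic points of any line $x+\mathbb{R}\lambda$ form a discrete set. For generic $x$, (B3) gives
\[
G_x=M_xG_x^+=U_xM_xU_x^-=U_x^-M_xU_x,\qquad U_x\subset G_x^+,
\]
and we put $\varepsilon_x=e_x(\Omega_M)=e_x^+e_x^M(\Omega_M)$.

\begin{Lem}
\label{lem:inj}
For generic $x$ and any smooth $V$, the map $j$ embeds $\varepsilon_xV$ in $(rV)^{\phi_M}$.
\end{Lem}

\begin{proof}
The image lies in $(rV)^{\phi_M}$ by \eqref{eq:jac}. Let $u\in U$ be such that $\varepsilon_xu\varepsilon_x\neq0$. By Proposition~\ref{pro:orth} and \eqref{eq:reg},
\[
u\in G_xMG_x\subset U_x\,(MU^-)\,U_x .
\]
As $U\cap MU^-=\{1\}$, we get $u\in U_x$. Hence $\varepsilon_xe_C\varepsilon_x=[C:U_x]^{-1}\varepsilon_x$ for every compact open subgroup $C$ of $U$ containing $U_x$. So no such $e_C$ kills a nonzero vector of $\varepsilon_xV$.
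\end{proof}

\begin{Lem}
\label{lem:gen}
If $V\in\Rep^\phi_\Lambda(G)$ is nonzero, then $\varepsilon_xV\neq0$ for some generic $x$.
\end{Lem}

\begin{proof}
There are $y\in\cA$ and a stable $W_y$-orbit $\Omega\subset\Omega_\phi$ with $e_y(\Omega)V\neq0$. We first arrange that $\Omega$ meets $\Omega_M$.

By \eqref{eq:reg}, there is a $W$-equivariant map $\kappa:\Omega_\phi\to W\lambda\subset Y$ with $\kappa^{-1}(\lambda)=\Omega_M$. Since $\Omega_M$ is stable and $\sigma\lambda=\lambda$, it satisfies $\kappa(\sigma^{-1}t^q)=\sigma^{-1}\kappa(t)$. So the $W_y$-orbit $\kappa(\Omega)$ is preserved by $\sigma$. By (B2), $\sigma$ also preserves a positive system of roots of $\sG_y$. It therefore fixes the unique dominant element $\mu$ of $\kappa(\Omega)$, that is, $\mu\in X_*(\bS)$.

Two $W$-conjugate cocharacters of $\bS$ are $N$-conjugate (compare \cite[1.1.3]{Kot}). Indeed, $N$ moves each of them into the dominant cone of a fixed minimal parabolic $k$-subgroup, and this cone meets a $W$-orbit at most once. Choose $n\in N$ with $n\mu=\lambda$. By \eqref{eq:conj} we may replace $(y,\Omega)$ by $(ny,n\Omega)$, and then $\Omega$ meets $\Omega_M$.

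Now $e_y(W_y\Omega_M)V\neq0$. By \eqref{eq:reg}, Lemma~\ref{lem:finite}(ii) applies to $\sM_y\subset\sG_y$ and $\Omega_M$. It writes $e_y(W_y\Omega_M)$ as a sum of conjugates of $e_y^+e_{U_y}e_y^M(\Omega_M)$. By (B4), this last element is $\varepsilon_x$ for $x=y+s\lambda$ with $s>0$ small, and such an $x$ is generic.
\end{proof}

\begin{The}
Statement \textup{(3c)} holds. A quasi-inverse of $i$ is $r':V\mapsto(rV)^{\phi_M}$.
\end{The}

\begin{proof}
The functor $r':\Rep^\phi_\Lambda(G)\to\Rep^{\phi_M}_\Lambda(M)$ is exact and left adjoint to $i$. By the two lemmas, it kills no nonzero object.

Let $E\in\Rep^{\phi_M}_\Lambda(M)$. The counit $r'iE\to E$ is induced by $f\mapsto f(1)$, and it is surjective. Its kernel lies in $\Rep^{\phi_M}_\Lambda(M)$, so it is generated by vectors $\bar f$ with $\bar f=e_x^M(\Omega_M)\bar f$ for some $x\in\cA$. We show that such a vector is zero.

Lift $\bar f$ to a function $f_0\in iE$ fixed by $M_x^+$. By (B4) there is a generic point $y=x+s\lambda$, with $s$ large, such that $U^-\cap G_y^+$ fixes $f_0$. Then $e_y^+f_0=e_{U\cap G_y^+}f_0$ by (B3), so $j(e_y^+f_0)=\bar f$. By \eqref{eq:jac}, the function $f=\varepsilon_yf_0$ is again a lift of $\bar f$. In particular $f(1)=0$.

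For $n\in N$ and $h\in G_y$ we have $nhf\in e_{ny}(n\Omega_M)\,iE$. Hence, by \eqref{eq:jac},
\[
f(nh)=(nhf)(1)\in e^M_{ny}(n\Omega_M)\,E .
\]
If $n\notin M$, this space is zero, by \eqref{eq:reg} and by \eqref{eq:kill} applied to $M$. Since $G=PNG_y$, the function $f$ is supported on $PG_y=PG_y^+$. It is fixed by $G_y^+$ and vanishes at $1$, so $f=0$. Thus the counit is an isomorphism.

By the triangle identity, $r'$ now carries the unit $V\to ir'V$ to an isomorphism. So $r'$ kills the kernel and the cokernel of the unit, and both are zero.
\end{proof}

\appendix

\section{Reminders on tori}
\label{app}

We record the usual normalizations; see \cite[\S5]{DL} and \cite[\S4.3]{DR}. Let $k_m$ be the unramified extension of $k$ of degree $m$, with residue field $\ff_m$. The reciprocity map of $k_m$ sends a lift of $\tau$ to a unit whose residue $\zeta_m$ generates $\ff_m^\times$. The $\zeta_m$ are compatible under norms.

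Let $\sT'$ be an $\ff$-torus that splits over $\ff_m$, with cocharacter lattice $Y'$. The map $\mu\mapsto\mathrm{Nm}_{\ff_m/\ff}\,\mu(\zeta_m)$ identifies $Y'/(q\sigma-1)Y'$ with $\sT'(\ff)$. So the characters of $\sT'(\ff)$ are the $\theta_t$, for $t\in\Hom(Y',\Ql^\times)$ with $t^q=\sigma t$, where
\[
\theta_t\big(\mathrm{Nm}_{\ff_m/\ff}\,\mu(\zeta_m)\big)=t(\mu).
\]

Suppose that $\sT'$ is the reduction of an unramified torus $\bT'$, and that $t=\phi_{\bT'}(\tau)$. For split tori the Langlands correspondence is class field theory, and restricting a parameter to $W_{k_m}$ corresponds to composing a character with the norm. The displayed formula therefore says that $\theta_t=\theta_{\bT'}$.

\end{document}
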